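# Large Fréchet–Urysohn spaces with exponential domination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juhász, Soukup and Szentmiklóssy forced a model of CH containing a non-separable zero-dimensional Fréchet–Urysohn space of size $\omega_2$ in which every set of size $\mathfrak c$ lies in the closure of a countable set. We show that CH alone gives such spaces. They can be topological groups or locally convex spaces, of any density $\kappa$ with $\aleph_2\le\kappa<\aleph_{\omega_1}$, and under $V=L$ they can be arbitrarily large. Conversely, the Cohen model has no such space, even among sequential Urysohn spaces. Relative to a large cardinal, it is consistent that there is none among sequential Hausdorff spaces. This answers both questions that close their paper.

## 1. Introduction

Following [JSS], call $(\mu,\omega)$ a *dominating pair* for a space $X$ if every subset of $X$ of size at most $\mu$ is contained in the closure of a countable subset of $X$. The case $\mu=\mathfrak c$, called exponential $\omega$-domination, was introduced by Gruenhage, Tkachuk and Wilson [GTW] and studied for function spaces by Tkachuk [Tk]. We abbreviate Fréchet–Urysohn to FU.

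Problem 4.6 of [GTW] asks whether an FU space with dominating pair $(\mathfrak c,\omega)$ must be separable. The best previous result known to me is the following.

**Theorem** (Juhász, Soukup, Szentmiklóssy [JSS, Theorem 4.9]). *It is consistent with CH that there is a non-separable zero-dimensional Hausdorff FU space with dominating pair $(\mathfrak c,\omega)$.*

Their space is added by forcing and has size $\omega_2\le 2^{\mathfrak c}$. They end their paper with two questions.

1. Is there a ZFC example of a non-separable ($T_2$ or $T_3$) FU space with dominating pair $(\mathfrak c,\omega)$?
2. Is it consistent that there is a ($T_2$ or $T_3$) FU space of cardinality $>2^{\mathfrak c}$ with dominating pair $(\mathfrak c,\omega)$?

### New results

Let $\mu$ be regular and uncountable. Call a cardinal $\kappa>\mu$ *$\mu$-admissible* if $\operatorname{cf}\kappa\ne\mu$ and every singular cardinal $\lambda<\kappa$ of cofinality $\mu$ satisfies
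$$\square_\lambda,\qquad \lambda^\mu=\lambda^+,\qquad \nu^\mu<\lambda\ \text{ for all }\nu<\lambda .$$
In ZFC every cardinal $\kappa$ with $\mu<\kappa<\mu^{+\mu}$ is $\mu$-admissible, since there is no such $\lambda$ below it. Under $V=L$, every $\kappa>\mu$ with $\operatorname{cf}\kappa\neq\mu$ is $\mu$-admissible.

We write $C_p(S)$ and $C_p(S,2)$ for the spaces of continuous real-valued and $\{0,1\}$-valued functions on $S$, with the topology of pointwise convergence. The first is a locally convex space. The second is a zero-dimensional Hausdorff topological group.

**Theorem A.**

1. *Assume $\mathfrak b=\omega_1$, and let $\kappa$ be $\omega_1$-admissible. There is a zero-dimensional Hausdorff space $S$ such that $C_p(S)$ and $C_p(S,2)$ are FU, have density $\kappa$, and have dominating pair $(\omega_1,\omega)$.*
2. *Assume $\mathfrak p=\mathfrak b=\mu$, and let $\kappa$ be $\mu$-admissible. There is a functionally Hausdorff FU space of density at least $\kappa$ with dominating pair $(\mu,\omega)$.*

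**Corollary.** *CH implies that for every cardinal $\kappa$ with $\aleph_2\le\kappa<\aleph_{\omega_1}$ there is a zero-dimensional Hausdorff FU group of density $\kappa$ with dominating pair $(\mathfrak c,\omega)$. Under GCH there are such groups of cardinality $>2^{\mathfrak c}$. Under $V=L$ there are arbitrarily large ones.*

This removes the forcing from the theorem of [JSS] and answers Question 2 positively. By part 2, Martin's Axiom gives functionally Hausdorff examples, whatever the value of $\mathfrak c$.

Recall that a space is *Urysohn* if distinct points have disjoint closed neighbourhoods. All $T_3$ spaces and all functionally Hausdorff spaces are Urysohn.

**Theorem B.**

1. *Assume GCH, and let $\kappa$ be a regular cardinal with $\nu^\omega<\kappa$ for all $\nu<\kappa$, for example $\kappa=\omega_2$. After adding $\kappa$ Cohen reals, every sequential Urysohn space with dominating pair $(\mathfrak c,\omega)$ has size at most $\mathfrak c$ and is separable.*
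2. *Let $\kappa$ be $\kappa^+$-supercompact. After adding $\kappa$ Cohen reals, the same holds for every sequential Hausdorff space with dominating pair $(\mathfrak c,\omega)$.*

So Question 1 has a negative answer, and Problem 4.6 of [GTW] is independent of ZFC. For $T_3$ and Urysohn spaces this needs only the consistency of ZFC. For general $T_2$ spaces the proof uses a large cardinal, and I do not know whether one is necessary.

In the model of Theorem B(1) with $\kappa=\omega_2$ we have $\mathfrak b=\omega_1$. The threshold there is therefore exact: for $T_3$ FU spaces, the dominating pair $(\omega_2,\omega)$ implies separability, and $(\omega_1,\omega)$ does not.

### Sources of the methods

Section 2 adapts the construction of cofinal Kurepa families from Jensen matrices (see [FM], [To]). The space in Section 3 is an uncountable analogue of the splendid spaces of Juhász, Nagy and Weiss [JNW]. Lemma 4.2 uses the interval argument of Galvin and Miller [GM], applied to unbounded towers as in [OT] and [MTZ]. Lemma 5.3 is an isomorphism-of-names argument of the kind introduced by Kunen [Ku]. All the versions needed here are proved below.

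### Conventions

In Sections 2–4, $\mu$ is regular and uncountable and $\kappa$ is $\mu$-admissible. A set is *small* if it has size $\le\mu$, and *short* if it has size $<\mu$. A short union or intersection is one of fewer than $\mu$ sets.

For a family $\mathcal F$, let $\mathcal F^\sigma$ be the family of short unions of members of $\mathcal F$, and let $\mathcal F|A=\{F\cap A:F\in\mathcal F\}$. Since $\mu$ is regular, $(\mathcal F^\sigma)^\sigma=\mathcal F^\sigma$.

## 2. Thin families

A family $\mathcal F$ of small sets is *thin* if for every small set $A$ there is a small family $\mathcal B$ with $\mathcal F|A\subseteq\mathcal B^\sigma$. Thinness is preserved by subfamilies, by the operation $\mathcal F\mapsto\mathcal F^\sigma$, and by unions of at most $\mu$ families.

**Lemma 2.1.** *There is a thin family cofinal in $([\kappa]^{\le\mu},\subseteq)$.*

*Proof.* We prove this for every cardinal $\lambda\le\kappa$ in place of $\kappa$, by induction. It is trivial for $\lambda\le\mu$, so let $\lambda>\mu$. There are two cases.

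* Case I: $\operatorname{cf}\lambda\ne\mu$. Put $\theta=\lambda$.
* Case II: $\operatorname{cf}\lambda=\mu$. Put $\theta=\lambda^+$. Here $\lambda<\kappa$, so the admissibility hypotheses apply to $\lambda$.

For $\alpha<\theta$ we construct a small family $\mathcal Y_\alpha\subseteq[\lambda]^{<\lambda}$, a set $Z^*\supseteq Z$ for each $Z\in\mathcal Y_\alpha$, and a thin family $\mathcal F_\alpha$. Writing $J_\alpha=\bigcup_{Z\in\mathcal Y_\alpha}[Z]^{\le\mu}$, we require the following.

* (a) The families $J_\alpha$ increase with $\alpha$, and $J_\alpha=\bigcup_{\beta<\alpha}J_\beta$ if $\operatorname{cf}\alpha>\mu$.
* (b) The families $\mathcal F_\alpha$ increase with $\alpha$, $\mathcal F_\alpha\subseteq J_{\alpha+1}$, and every member of $J_\alpha$ is contained in a member of $\mathcal F_\alpha$.
* (c) If $\beta<\alpha$ and $A\in J_\beta$, then $\mathcal F_\alpha|A\subseteq(\mathcal F_\beta|A)^\sigma$.

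*Definition of $\mathcal Y_\alpha$.* In Case I put $\mathcal Y_\alpha=\{\alpha\}$. Then (a) is clear.

In Case II fix the following objects:

* an enumeration $[\lambda]^{\le\mu}=\{A_\alpha:\alpha<\lambda^+\}$;
* an increasing sequence $(\lambda_i)_{i<\mu}$ of infinite cardinals, cofinal in $\lambda$, with $\lambda_i^\mu=\lambda_i$;
* a $\square_\lambda$-sequence $(D_\alpha)$. Thus for limit $\alpha<\lambda^+$, the set $D_\alpha$ is club in $\alpha$ and has order type $<\lambda$ (as $\lambda$ is singular), and $D_\gamma=D_\alpha\cap\gamma$ for each limit point $\gamma<\alpha$ of $D_\alpha$.

Let $\mathcal Y_\alpha=\{Y_{\alpha,i}:i<\mu\}$, regarded as an indexed family, where
$$Y_{0,i}=\emptyset,\qquad Y_{\alpha+1,i}=A_\alpha\cup\bigcup_{j\le i}Y_{\alpha,j}^* .$$
For limit $\alpha$, put $Y_{\alpha,i}=\bigcup_{\beta\in D_\alpha}Y_{\beta,i}$ if $\operatorname{otp}D_\alpha\le\lambda_i$, and $Y_{\alpha,i}=\emptyset$ otherwise. We will choose $|Y^*_{\alpha,i}|\le\lambda_i$, so that $|Y_{\alpha,i}|\le\lambda_i$ throughout.

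The sets $Y_{\alpha,i}$ increase with $i$. By induction on $\alpha$, each $Y_{\beta,i}$ with $\beta<\alpha$ is contained in some $Y_{\alpha,j}$. Suppose $\operatorname{cf}\alpha>\mu$ and $A\subseteq Y_{\alpha,i}$ is small and nonempty. Then some limit point $\gamma<\alpha$ of $D_\alpha$ satisfies
$$A\subseteq\bigcup_{\beta\in D_\alpha\cap\gamma}Y_{\beta,i}=Y_{\gamma,i}.$$
This proves (a).

*Definition of $Z^*$ and $\mathcal F_\alpha$.* Put $\mathcal F_{<\alpha}=\bigcup_{\beta<\alpha}\mathcal F_\beta$. This family is contained in $J_\alpha$, and it satisfies (c) in place of $\mathcal F_\alpha$.

Suppose first that $\operatorname{cf}\alpha>\mu$. Put $Z^*=Z$ and $\mathcal F_\alpha=\mathcal F_{<\alpha}$. Only thinness needs proof. Given a small $A$, use (a) to find $\beta<\alpha$ with $A\cap Z\in J_\beta$ for all $Z\in\mathcal Y_\alpha$. Each $F\in\mathcal F_\alpha$ is contained in some $Z\in\mathcal Y_\alpha$, and then
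$$F\cap A=F\cap(A\cap Z)\in(\mathcal F_\beta|(A\cap Z))^\sigma .$$
Since $\mathcal F_\beta$ is thin and $\mathcal Y_\alpha$ is small, $\mathcal F_\alpha$ is thin.

Otherwise, choose a small $\Gamma\subseteq\alpha$ such that every $\beta<\alpha$ is at most some member of $\Gamma$. Then $\mathcal F_{<\alpha}=\bigcup_{\gamma\in\Gamma}\mathcal F_\gamma$ is thin. For small $A\subseteq\lambda$, $\gamma\in\Gamma$ and $Y\in\mathcal Y_\gamma$, choose $F(A,\gamma,Y)\in\mathcal F_\gamma$ containing $A\cap Y$. Define the small set
$$h(A)=A\cup\bigcup\{F(A,\gamma,Y)\cap Y:\gamma\in\Gamma,\ Y\in\mathcal Y_\gamma\}.$$

For $Z\in\mathcal Y_\alpha$ choose $Z^*$ with $Z\subseteq Z^*\subseteq\lambda$ such that $h(A)\subseteq Z^*$ for every small $A\subseteq Z^*$. In Case I take $Z^*=\alpha$. In Case II, with $Z=Y_{\alpha,i}$, close off in $\mu^+$ steps. This gives $|Z^*|\le\lambda_i$, because $\lambda_i^\mu=\lambda_i$.

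As $|Z^*|<\lambda$, there is a thin family $\mathcal G_Z$ cofinal in $[Z^*]^{\le\mu}$. Let $\mathcal H_Z$ consist of all sets $H=\bigcup_{n<\omega}G_n$ with $G_n\in\mathcal G_Z$ and $h(G_n)\subseteq G_{n+1}$. This family is thin and cofinal in $[Z^*]^{\le\mu}$. For such an $H$ we have
$$H\cap Y=\bigcup_{n<\omega}\big(F(G_n,\gamma,Y)\cap Y\big)\qquad(\gamma\in\Gamma,\ Y\in\mathcal Y_\gamma).\tag{1}$$

Put $\mathcal F_\alpha=\mathcal F_{<\alpha}\cup\bigcup_{Z\in\mathcal Y_\alpha}\mathcal H_Z$. It is thin and satisfies (b). For (c), let $\beta<\alpha$ and $A\in J_\beta$. Choose $\gamma\in\Gamma$ with $\gamma\ge\beta$, and $Y\in\mathcal Y_\gamma$ containing $A$. By (1), every $H\in\mathcal H_Z$ satisfies
$$H\cap A\in(\mathcal F_\gamma|A)^\sigma\subseteq(\mathcal F_\beta|A)^\sigma .$$
This completes the recursion.

Let $\mathcal F=\bigcup_{\alpha<\theta}\mathcal F_\alpha$. Every small $A\subseteq\lambda$ is a short union of members of $\bigcup_\alpha J_\alpha$. Indeed, in Case I it is a short union of bounded sets, and in Case II it is some $A_\alpha\in J_{\alpha+1}$. Hence $\mathcal F$ is thin by (c), and $\mathcal F^\sigma$ is thin and cofinal by (b). ∎

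**Lemma 2.2.** *There is a family $\mathcal A$ of at most $\kappa$ small bounded subsets of $\kappa$ such that every small subset of $\kappa$ is covered by a short subfamily of $\mathcal A$.*

*Proof.* By induction on infinite cardinals $\lambda\le\kappa$, we find a family of at most $\lambda^+$ small subsets of $\lambda$ with this covering property. For $\lambda\le\mu$ take $\{\lambda\}$. For $\lambda>\mu$ of cofinality $\mu$ take $[\lambda]^{\le\mu}$.

In the remaining case, which includes $\lambda=\kappa$, take the union of such families for the ordinals $\alpha<\lambda$. It consists of at most $\lambda$ bounded sets. It has the covering property because every small subset of $\lambda$ is a short union of bounded sets. ∎

## 3. A scattered space

**Lemma 3.1.** *There are a zero-dimensional Hausdorff space $K$ with underlying set $\kappa$ and sets $W_\alpha$ $(\alpha<\kappa)$ with the following properties.*

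* (K1) *Short intersections of open sets are open.*
* (K2) *$W_\alpha$ is small and clopen, and $\max W_\alpha=\alpha$. The sets $W_\alpha\setminus\bigcup_{\beta\in E}W_\beta$, for short $E\subseteq\alpha$, form a neighbourhood base at $\alpha$.*
* (K3) *Every small subset of $K$ is contained in a short union of sets $W_\alpha$.*

*Proof.* By Lemma 2.1, fix a thin family $\mathcal F=\mathcal F^\sigma$ cofinal in $[\kappa]^{\le\mu}$. List the family of Lemma 2.2 as $(A_\alpha)_{\alpha<\kappa}$, with each member appearing cofinally often.

We choose $F_\alpha\in\mathcal F$ by recursion and put $W_\alpha=(F_\alpha\cap\alpha)\cup\{\alpha\}$. Let $K_\alpha$ be the set $\alpha$ with the topology whose base consists of the short intersections of sets $W_\beta$ and $\alpha\setminus W_\beta$, for $\beta<\alpha$. The requirement at stage $\alpha$ is:
$$F_\alpha\cap\alpha\ \text{ is clopen in }K_\alpha\text{ and contains }A_\alpha\cap\alpha.\tag{2}$$

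Suppose (2) holds below $\alpha\le\kappa$. The space $K_\alpha$ is zero-dimensional and Hausdorff, and satisfies (K1).

For $\beta<\alpha$, the space $K_\beta$ is an open subspace of $K_\alpha$. This follows by induction on $\alpha$: we have $\beta=\bigcup_{\gamma<\beta}W_\gamma$, and for $\beta\le\gamma<\alpha$ the set $W_\gamma\cap\beta$ is clopen in $K_\beta$, by (2) and because $K_\beta$ is a subspace of $K_\gamma$. Computing neighbourhoods of $\beta$ in $K_{\beta+1}$ now gives (K2) for $K_\alpha$.

*Claim 1. Every small $A\subseteq K_\alpha$ has small closure.*

Choose a small $\mathcal B\subseteq\mathcal P(A)$ with $\mathcal F|A\subseteq\mathcal B^\sigma$. A small set of ordinals has at most $\mu$ initial segments, so we may assume that $\mathcal B$ is closed under initial segments. For $B\in\mathcal B$, let $m(B)$ be the least $\beta<\alpha$ with $B\subseteq W_\beta$, if there is one.

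Suppose $\beta\in\alpha\setminus A$ is not a value of $m$. Then $W_\beta\cap A=F_\beta\cap A\cap\beta$ is a short union of sets $B_k\in\mathcal B$, and $m(B_k)<\beta$ for each $k$. So $W_\beta\setminus\bigcup_kW_{m(B_k)}$ is a neighbourhood of $\beta$ missing $A$. Thus $\overline A\subseteq A\cup\operatorname{ran}m$, which proves the claim.

*Claim 2. Every small $A\subseteq K_\alpha$ lies in a small clopen set.*

Assume $A\neq\emptyset$. By Claim 1, the open set $O=\bigcup_{\beta\in\overline A}W_\beta$ is small, and we may write $\overline O=\{z_\eta:\eta<\mu\}$. Choose clopen sets $G_\eta\ni z_\eta$ such that $G_\eta\subseteq O$ if $z_\eta\in\overline A$, and $G_\eta\cap\overline A=\emptyset$ otherwise.

The sets $G'_\eta=G_\eta\setminus\bigcup_{\zeta<\eta}G_\zeta$ are clopen by (K1), are disjoint, and cover $\overline O$. Let $C=\bigcup\{G'_\eta:z_\eta\in\overline A\}$. Then $C$ is open and $A\subseteq C\subseteq O$. Also $C$ is closed in $\overline O$, hence closed. This proves the claim.

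If $\alpha<\kappa$, alternately choose small clopen sets $C_n\subseteq K_\alpha$ and sets $F^n\in\mathcal F$ with
$$A_\alpha\cap\alpha\subseteq C_0,\qquad C_n\subseteq F^n\cap\alpha\subseteq C_{n+1}.$$
Put $F_\alpha=\bigcup_nF^n\in\mathcal F$. Then $F_\alpha\cap\alpha=\bigcup_nC_n$ is clopen by (K1), so (2) holds.

Finally let $K=K_\kappa$. Every member of $\mathcal A$ is bounded and is listed cofinally often, so it lies in some $W_\alpha$. This gives (K3). ∎

**Lemma 3.2.** *For each $\alpha<\kappa$ there is a partition of $W_\alpha\setminus\{\alpha\}$ into clopen, possibly empty, subsets $T_{\alpha,\eta}$ $(\eta<\mu)$ of $K$ such that:*

* *each nonempty $T_{\alpha,\eta}$ is contained in $W_{b(\alpha,\eta)}$ for some $b(\alpha,\eta)<\alpha$;*
* *the clopen sets $N_{\alpha,\xi}=W_\alpha\setminus\bigcup_{\eta<\xi}T_{\alpha,\eta}$ $(\xi<\mu)$ form a neighbourhood base at $\alpha$.*

*Proof.* First, every open cover of $W_\alpha$ has a short subcover. This is proved by induction on $\alpha$. One member of the cover contains $W_\alpha\setminus\bigcup_{\beta\in E}W_\beta$ for some short $E\subseteq\alpha$. For $\beta\in E$, the set $W_\alpha\cap W_\beta$ is closed in $W_\beta$, so it is covered by a short subfamily. Now use the regularity of $\mu$.

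The lemma is trivial if $W_\alpha=\{\alpha\}$. Otherwise list $W_\alpha\setminus\{\alpha\}$ as $\{b(\alpha,\eta):\eta<\mu\}$, allowing repetitions, and put
$$T_{\alpha,\eta}=(W_\alpha\cap W_{b(\alpha,\eta)})\setminus\bigcup_{\zeta<\eta}W_{b(\alpha,\zeta)} .$$
These sets form a clopen partition of $W_\alpha\setminus\{\alpha\}$. If $O$ is an open neighbourhood of $\alpha$, then $O$ and the sets $T_{\alpha,\eta}$ cover $W_\alpha$. A short subcover shows that $N_{\alpha,\xi}\subseteq O$ for some $\xi<\mu$. ∎

## 4. Proof of Theorem A

From now on assume $\mu=\mathfrak p=\mathfrak b$. This includes the case $\mu=\mathfrak b=\omega_1$. Give $\mathcal P(\omega)$ the Cantor topology, and let $\mathrm{Fin}$ be the set of finite subsets of $\omega$.

### An unbounded tower

The next lemma is standard.

**Lemma 4.1.** *There are infinite sets $t_\xi\subseteq\omega$ $(\xi<\mu)$ such that:*

* *$t_\eta\subseteq^*t_\xi$ for $\xi<\eta$, and each $t_\xi\setminus t_{\xi+1}$ is infinite;*
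* *for every $g\in\omega^\omega$ there is $\xi$ such that $t_\xi\cap[k,g(k))=\emptyset$ for infinitely many $k$.*

*Proof.* Let $\{f_\xi:\xi<\mu\}$ be unbounded in $(\omega^\omega,\le^*)$. Using $\mathfrak p=\mu$, take pseudo-intersections and thin them out, so that the first condition holds and the $n$th element of $t_\xi$ is at least $f_\xi(n)$ for all $n$.

For the second condition we may assume that $g$ is strictly increasing and $g(k)>k$. If $t_\xi$ meets $[k,g(k))$ for all $k\ge k_0$, then for $n\ge k_0$ its $n$th element is less than the iterate $g^{n+1}(n)$. If this happened for every $\xi$, then $n\mapsto g^{n+1}(n)$ would bound all the $f_\xi$. ∎

For each $\eta<\mu$ fix a continuous injection $h_\eta:\mathcal P(\omega)\to\mathcal P(\omega)$ whose values are infinite subsets of $t_\eta\setminus t_{\eta+1}$. The ranges of these maps are pairwise disjoint, and they are disjoint from $\mathrm{Fin}$.

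### The space $S$

For $G\subseteq K$ write $\widehat G=G\times\mathrm{Fin}$, and let $S=\widehat K\cup\{\infty\}$. Define $e_\alpha:\widehat W_\alpha\to\mathcal P(\omega)$ by recursion on $\alpha$:
$$e_\alpha(\alpha,q)=q,\qquad e_\alpha(s)=h_\eta\big(e_{b(\alpha,\eta)}(s)\big)\quad\text{for }s\in\widehat T_{\alpha,\eta}.$$
These maps have three properties.

* (E1) $e_\alpha$ is injective.
* (E2) If $s\in\widehat N_{\alpha,\xi}$, then $e_\alpha(s)\subseteq^*t_\xi$.
* (E3) If $\alpha\in W_\beta$, there are $\xi<\mu$ and a continuous $h:\mathcal P(\omega)\to\mathcal P(\omega)$ such that $N_{\alpha,\xi}\subseteq W_\beta$ and $e_\beta=h\circ e_\alpha$ on $\widehat N_{\alpha,\xi}$.

Property (E1) follows by induction from the disjointness of the ranges, and (E2) is immediate. For (E3), use induction on $\beta\ge\alpha$. The case $\beta=\alpha$ is trivial. If $\beta>\alpha$, then $\alpha\in T_{\beta,\eta}\subseteq W_{b(\beta,\eta)}$ for some $\eta$. Take $\xi$ and $h$ that work for $b(\beta,\eta)$, increase $\xi$ so that $N_{\alpha,\xi}\subseteq T_{\beta,\eta}$, and use $h_\eta\circ h$.

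Give $S$ the topology generated by the following sets:

* $\widehat G$ and $S\setminus\widehat G$, for small clopen $G\subseteq K$;
* $e_\alpha^{-1}(O)$, for $\alpha<\kappa$ and clopen $O\subseteq\mathcal P(\omega)$.

These sets are clopen and separate points, so $S$ is zero-dimensional and Hausdorff. Each $e_\alpha$ is continuous. By Lemma 3.2 and (E3), the sets
$$B(\alpha,q,\xi,m)=\{s\in\widehat N_{\alpha,\xi}:e_\alpha(s)\cap m=q\cap m\}\qquad(\xi<\mu,\ m<\omega)$$
form a neighbourhood base at $(\alpha,q)$.

By (K1) and (K3), the sets $S\setminus\bigcup_{\beta\in E}\widehat W_\beta$, for short $E\subseteq\kappa$, form a neighbourhood base at $\infty$. In particular, a countable intersection of neighbourhoods of $\infty$ is a neighbourhood of $\infty$. Hence
$$\{s\in S:f(s)\ne f(\infty)\}\ \text{ is small for every }f\in C_p(S).\tag{3}$$

### Convergence

**Lemma 4.2.** *Let $A\subseteq C_p(S)$ and $f\in\overline A$. There is a filter base of fewer than $\mu$ nonempty subsets of $A$ that converges to $f$.*

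*Proof.* Take an elementary submodel $M$ of a large $H(\chi)$ that has $\mu$, $f$, $A$, $S$ and all the sequences defined above as elements, such that $|M|<\mu$ and $\delta=M\cap\mu$ is an ordinal. Every short set that belongs to $M$ is a subset of $M$.

Let $E=M\cap\kappa$ and $R=S\setminus\bigcup_{\alpha\in E}\widehat W_\alpha$. For finite $F\subseteq E$ and $1\le n<\omega$, put
$$Z(F,n)=R\cup\bigcup_{\alpha\in F}\{s\in\widehat N_{\alpha,\delta}:e_\alpha(s)\subseteq n\cup t_\delta\}.$$
These sets increase with $F$ and $n$.

*Claim 1. The sets $Z(F,n)$ cover $S$.*

Let $s\notin R$, and let $\alpha\in E$ be least with $s\in\widehat W_\alpha$. If $s\in\widehat T_{\alpha,\eta}$ for some $\eta<\delta$, then $b(\alpha,\eta)\in E$ contradicts the minimality of $\alpha$. So $s\in\widehat N_{\alpha,\delta}$. By (E2), $s\in Z(\{\alpha\},n)$ for some $n$.

*Claim 2. For all $F$ and $n$, some $a\in A$ satisfies $|a-f|<1/n$ on $Z(F,n)$.*

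For each $k<\omega$ choose $a_k\in A$ such that the open set
$$U_k=\{s:|a_k(s)-f(s)|<1/n\}$$
contains the finite set $\{\infty\}\cup(F\times\mathcal P(k))$. Then choose a short $E_k\subseteq\kappa$, an ordinal $\xi_k<\mu$ and an integer $g(k)>k$ such that
$$S\setminus\bigcup_{\beta\in E_k}\widehat W_\beta\subseteq U_k,\qquad B(\alpha,q,\xi_k,g(k))\subseteq U_k\quad(\alpha\in F,\ q\subseteq k).$$
Since $F\in M$, the whole sequence of choices can be made in $M$. Then $E_k\subseteq E$ and $\xi_k<\delta$ for all $k$, and $g\in M$.

By Lemma 4.1 and elementarity, there is $\xi<\delta$ such that $t_\xi$ misses $[k,g(k))$ for infinitely many $k$. Since $t_\delta\subseteq^*t_\xi$, we can fix $k\ge n$ with $t_\delta\cap[k,g(k))=\emptyset$.

We show that $Z(F,n)\subseteq U_k$. We have $R\subseteq U_k$ because $E_k\subseteq E$. Now let $\alpha\in F$ and $s\in\widehat N_{\alpha,\delta}$ with $e_\alpha(s)\subseteq n\cup t_\delta$. Then $e_\alpha(s)$ misses $[k,g(k))$, so $q=e_\alpha(s)\cap g(k)$ is a subset of $k$. Since $\xi_k<\delta$, we get
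$$s\in B(\alpha,q,\xi_k,g(k))\subseteq U_k .$$
So $a=a_k$ proves Claim 2.

The sets $\{a\in A:|a-f|<1/n\text{ on }Z(F,n)\}$ are nonempty by Claim 2, and they form a short filter base. By Claim 1, this filter base converges pointwise to $f$. ∎

**Corollary 4.3.** *Every countable subspace of $C_p(S)$ is FU. If $\mu=\omega_1$, then $C_p(S)$ is FU.*

*Proof.* It suffices to find a sequence that is eventually inside each member of the filter base of Lemma 4.2. If $\mu=\omega_1$, the base is countable and this is immediate.

Suppose instead that $A$ is countable. If the base has a finite member, then its intersection is nonempty, and a constant sequence works. Otherwise the base has an infinite pseudo-intersection, because its size is less than $\mathfrak p$. Enumerate that set injectively. ∎

### Domination and density

**Lemma 4.4.** *Both $C_p(S)$ and $C_p(S,2)$ have dominating pair $(\mu,\omega)$ and density $\kappa$.*

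*Proof.* Let $A\subseteq C_p(S)$ be small. By (3) and (K3), there is a set $L=\bigcup_{\eta<\nu}W_{\alpha_\eta}$, with $\nu<\mu$, such that every $f\in A$ is constant on $S\setminus\widehat L$.

The set $L$ and the sets $L_\eta=W_{\alpha_\eta}\setminus\bigcup_{\zeta<\eta}W_{\alpha_\zeta}$ are small and clopen. Define a continuous map $e:S\to\mathcal P(\omega)$ by
$$e=h_\eta\circ e_{\alpha_\eta}\ \text{ on }\widehat L_\eta,\qquad e(s)=\emptyset\ \text{ for }s\notin\widehat L .$$
If $e(s)=e(s')$, then either $s=s'$ or both points lie outside $\widehat L$. In both cases $f(s)=f(s')$ for all $f\in A$.

Consequently, on any finite subset of $S$, each $f\in A$ can be approximated arbitrarily well by members of the countable set
$$D=\{\psi\circ e:\ \psi:\mathcal P(\omega)\to\mathbb Q\text{ is locally constant}\}.$$
So $A\subseteq\overline D$. For $C_p(S,2)$, use only the $\{0,1\}$-valued maps $\psi$.

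Both spaces have weight, and hence density, at most $|S|=\kappa$. Let $D'$ be a set of fewer than $\kappa$ continuous functions. By (3) and $\kappa>\mu$, there is a point $s=(\alpha,\emptyset)$ with $f(s)=f(\infty)$ for all $f\in D'$. The characteristic function of $\widehat W_\alpha$ is then not in $\overline{D'}$. ∎

*Proof of Theorem A.* Part 1 follows from Corollary 4.3 and Lemma 4.4 with $\mu=\omega_1$.

For part 2, let $X$ be the set $C_p(S)$ with the topology given by the closure operator
$$A\mapsto\bigcup\{\overline B:B\subseteq A\text{ countable}\},$$
where the bar denotes pointwise closure. This topology is finer than the pointwise one, so $X$ is functionally Hausdorff and has density at least $\kappa$.

Countable sets have the same closures in the two topologies. Hence $(\mu,\omega)$ is a dominating pair for $X$. For the same reason, the two topologies agree on countable subspaces. Thus $X$ is countably tight and all its countable subspaces are FU, so $X$ is FU. ∎

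## 5. Proof of Theorem B

All filters in this section are proper filters on $\omega$, possibly principal. For $d:\omega\to X$, write $d\to_{\mathcal F}x$ if $d^{-1}(U)\in\mathcal F$ for every open $U\ni x$. A filter is *Borel* if it is a Borel subset of $\mathcal P(\omega)$. There are $\mathfrak c$ Borel filters.

**Lemma 5.1.** *If $X$ is sequential, $d:\omega\to X$, and $x\in\overline{\operatorname{ran}d}$, then $d\to_{\mathcal F}x$ for some Borel filter $\mathcal F$.*

*Proof.* Let $L$ be the set of points for which such a filter exists. Principal filters show that $\operatorname{ran}d\subseteq L$. Suppose $x_k\to x$ and $d\to_{\mathcal F_k}x_k$, with each $\mathcal F_k$ Borel. Then
$$\mathcal F=\{u:u\in\mathcal F_k\text{ for all but finitely many }k\}$$
is a Borel filter, and $d\to_{\mathcal F}x$. So $L$ is sequentially closed, hence closed. ∎

**Lemma 5.2.** *Let $X$ be sequential, and let $d,d':\omega\to X$ satisfy $\operatorname{ran}d'\subseteq\overline{\operatorname{ran}d}$. There is a Borel map $\varphi:\mathcal P(\omega)\to\mathcal P(\omega)$ that sends disjoint sets to disjoint sets and satisfies*
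$$(d')^{-1}(U)\subseteq\varphi(d^{-1}(U))\subseteq(d')^{-1}(\overline U)\qquad\text{for all open }U\subseteq X.$$

*Proof.* Choose Borel filters $\mathcal F_n$ with $d\to_{\mathcal F_n}d'(n)$, and put $\varphi(u)=\{n:u\in\mathcal F_n\}$. Disjointness is preserved because the filters are proper. The first inclusion is immediate. The second follows by applying the first to $X\setminus\overline U$ and using disjointness. ∎

We add Cohen reals with the poset $\operatorname{Fn}(I,2)$ of finite partial functions. A Borel map $\varphi$ is coded by a sequence of Borel codes for the sets $\{u:n\in\varphi(u)\}$. We use the standard absoluteness of Borel codes, and of membership in the coded sets, between transitive models.

**Lemma 5.3.** *Let $N$ be a model of ZFC in which $\lambda$ is regular and $\nu^\omega<\lambda$ for all $\nu<\lambda$. Let $G$ be $\operatorname{Fn}(I,2)$-generic over $N$. In $N[G]$, let $(\varphi_\alpha)_{\alpha<\lambda}$ be a sequence of Borel maps $\mathcal P(\omega)\to\mathcal P(\omega)$. Then there is $H\in[\lambda]^\lambda\cap N$ such that the following holds in $N[G]$.*

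*Suppose $u\subseteq\omega$, $\mathcal B\subseteq\mathcal P(\omega)$ is Borel, and $J\in N$ is an uncountable subset of $H$. If $\varphi_\alpha(u)\in\mathcal B$ for all $\alpha\in J$, then $\varphi_\alpha(u)\in\mathcal B$ for all but countably many $\alpha\in H$.*

*Proof.* In $N$ choose a sequence of nice names $\dot c_\alpha$ for reals, with countable supports $I_\alpha\subseteq I$, such that $\dot c_\alpha[G]$ codes $\varphi_\alpha$. By the $\Delta$-system lemma in $N$, there is $H\in[\lambda]^\lambda$ on which the $I_\alpha$ form a $\Delta$-system with root $R$. We may assume that the sets $P_\alpha=I_\alpha\setminus R$ $(\alpha\in H)$ all have the same size $m\le\omega$.

Fix bijections $m\to P_\alpha$. They turn each $\dot c_\alpha$ into a nice name for $\operatorname{Fn}(R,2)\times\operatorname{Fn}(m,2)$. There are at most $(2^\omega)^N<\lambda$ such names. Shrinking $H$ in $N$, we may assume that all these names equal one name $\dot c$. Thus $\varphi_\alpha$ is coded by $\dot c[(G{\restriction}R)\times g_\alpha]$, where $g_\alpha\subseteq\operatorname{Fn}(m,2)$ is the copy of $G{\restriction}P_\alpha$.

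Let $u,\mathcal B,J$ be as in the statement. Choose a countable $R'\in N$ with $R\subseteq R'\subseteq I$ such that $u$ and a code for $\mathcal B$ belong to $N'=N[G{\restriction}R']$. The set
$$H'=\{\alpha\in H:P_\alpha\cap R'=\emptyset\}$$
belongs to $N$ and is co-countable in $H$. For $\alpha\in H'$, the filter $g_\alpha$ is generic over $N'$.

In $N'$, regard $\dot c$ as an $\operatorname{Fn}(m,2)$-name. Let $\Phi$ be the statement "$\dot c$ codes a Borel map that sends $u$ into $\mathcal B$".

Suppose some $q\in\operatorname{Fn}(m,2)$ forces $\neg\Phi$ over $N'$. The set $J\cap H'$ is infinite and belongs to $N'$, and the sets $P_\alpha$ are pairwise disjoint. By genericity of $G{\restriction}(I\setminus R')$ over $N'$, there is $\alpha\in J\cap H'$ with $q\in g_\alpha$. By absoluteness $\varphi_\alpha(u)\notin\mathcal B$, a contradiction.

So every condition forces $\Phi$, and $\varphi_\alpha(u)\in\mathcal B$ for all $\alpha\in H'$. ∎

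In both parts of Theorem B it suffices to prove $|X|\le\mathfrak c$. Domination applied to $X$ itself then gives separability.

### Proof of Theorem B(1)

Work in $V[G]$, where $G$ is $\operatorname{Fn}(\kappa,2)$-generic. Here $\mathfrak c=\kappa=\kappa^{<\kappa}>\omega_1$. Let $X$ be a nonempty sequential Urysohn space with dominating pair $(\mathfrak c,\omega)$.

Take an elementary submodel $M$ of a large $H(\chi)$ such that $X\in M$, $|M|=\kappa$, and $M$ is closed under sequences of length $<\kappa$. All reals, and hence all Borel filters, belong to $M$. Write $X\cap M=\{x_\xi:\xi<\kappa\}$, allowing repetitions.

By domination there is $d:\omega\to X$ with $X\cap M\subseteq\overline{\operatorname{ran}d}$. By Lemma 5.1 choose Borel filters $\mathcal F_\xi$ with $d\to_{\mathcal F_\xi}x_\xi$.

For each $\alpha<\kappa$, the sequence $(x_\xi,\mathcal F_\xi)_{\xi<\alpha}$ belongs to $M$. By elementarity there is a map $d_\alpha:\omega\to X$ in $M$ such that
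$$d_\alpha\to_{\mathcal F_\xi}x_\xi\qquad\text{for all }\xi<\alpha .$$
We have $\operatorname{ran}d_\alpha\subseteq X\cap M\subseteq\overline{\operatorname{ran}d}$. Let $\varphi_\alpha$ be given by Lemma 5.2 for $d$ and $d'=d_\alpha$. Let $H$ be given by Lemma 5.3 with $N=V$ and $\lambda=\kappa$.

Fix $H_0\subseteq H$ of size $\omega_1$. By the closure of $M$, we have $(d_\alpha)_{\alpha\in H_0}\in M$. Say that a Borel filter $\mathcal F$ *labels* a point $x\in X$ if, for every open $U\ni x$,
$$d_\alpha^{-1}(\overline U)\in\mathcal F\qquad\text{for all but countably many }\alpha\in H_0 .$$

We claim that $\mathcal F_\xi$ labels $x_\xi$. Let $U\ni x_\xi$ be open, and put $u=d^{-1}(U)$. For every $\alpha>\xi$ we have
$$\varphi_\alpha(u)\supseteq d_\alpha^{-1}(U)\in\mathcal F_\xi .$$
Apply Lemma 5.3 with $\mathcal B=\mathcal F_\xi$ and $J=H\setminus(\xi+1)\in V$. It gives $\varphi_\alpha(u)\in\mathcal F_\xi$ for all but countably many $\alpha\in H$. Since $\varphi_\alpha(u)\subseteq d_\alpha^{-1}(\overline U)$, the claim follows.

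So every point of $X\cap M$ has a label. The definition of a label uses only parameters from $M$. By elementarity, every point of $X$ has a label.

Distinct points of $X$ have open neighbourhoods with disjoint closures, so no filter labels two points. Therefore $|X|\le\mathfrak c$. ∎

### Proof of Theorem B(2)

The large cardinal is used only for the following statement in $V$.

> $(*)$ Given countable sets $I(\xi,\alpha)\subseteq\kappa$ for $\xi<\alpha<\kappa^+$, there are an infinite cardinal $\nu<\kappa$ with $\nu^\omega=\nu$, a set $B\subseteq\kappa^+$ of order type $\nu^+$, and $I^*\in[\kappa]^{\le\nu}$ such that $I(\xi,\alpha)\subseteq I^*$ for all $\xi<\alpha$ in $B$.

To prove $(*)$, let $j:V\to M$ be an elementary embedding with critical point $\kappa$, where $M$ is closed under $\kappa^+$-sequences. Then
$$j(I)(j(\xi),j(\alpha))=j(I(\xi,\alpha))=I(\xi,\alpha)\subseteq\kappa .$$
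So in $M$ the choices $\nu=\kappa$, $B=j[\kappa^+]$ and $I^*=\kappa$ witness the conclusion of $(*)$ for $j(I)$ and $j(\kappa)$. Elementarity gives $(*)$.

Let $G$ be $\operatorname{Fn}(\kappa,2)$-generic, so that $\mathfrak c=\kappa$ in $V[G]$. Suppose that in $V[G]$ there is a sequential Hausdorff space $X$ with dominating pair $(\mathfrak c,\omega)$ and with distinct points $x_\xi$ $(\xi<\kappa^+)$.

For $\alpha<\kappa^+$ choose $d_\alpha:\omega\to X$ with $\{x_\xi:\xi<\alpha\}\subseteq\overline{\operatorname{ran}d_\alpha}$. By Lemma 5.1, for $\xi<\alpha$ choose a real $r(\xi,\alpha)$ coding a Borel filter along which $d_\alpha$ converges to $x_\xi$.

In $V$ take an array of nice names for these reals, with countable supports $I(\xi,\alpha)$. Apply $(*)$ to obtain $\nu$, $B$ and $I^*$, and put $N=V[G{\restriction}I^*]$. Then:

* $V[G]$ is an $\operatorname{Fn}(\kappa\setminus I^*,2)$-generic extension of $N$;
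* the restriction of $r$ to pairs from $B$ belongs to $N$;
* in $N$ we have $\nu^\omega=\nu$, so $N$ has at most $\nu$ reals.

Since $|B|=\nu^+\le\mathfrak c$, there is $d:\omega\to X$ with $\operatorname{ran}d_\alpha\subseteq\overline{\operatorname{ran}d}$ for all $\alpha\in B$. For $\alpha\in B$, let $\varphi_\alpha$ be given by Lemma 5.2 for $d$ and $d'=d_\alpha$. Apply Lemma 5.3 over $N$, identifying $B$ with $\lambda=\nu^+$. We obtain a set $H\subseteq B$ in $N$ of size $\nu^+$.

Now apply the pigeonhole principle twice in $N$. For each $\xi\in B$ there is a real $r_\xi$ such that
$$J_\xi=\{\alpha\in H:\alpha>\xi,\ r(\xi,\alpha)=r_\xi\}$$
has size $\nu^+$. There are then distinct $\xi,\eta\in B$ with $r_\xi=r_\eta$. Note that $J_\xi,J_\eta\in N$.

In $V[G]$, let $\mathcal F$ be the filter coded by $r_\xi=r_\eta$. Choose disjoint open sets $U\ni x_\xi$ and $U'\ni x_\eta$, and put $u=d^{-1}(U)$ and $u'=d^{-1}(U')$. For $\alpha\in J_\xi$ we have
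$$\varphi_\alpha(u)\supseteq d_\alpha^{-1}(U)\in\mathcal F .$$
Likewise $\varphi_\alpha(u')\in\mathcal F$ for $\alpha\in J_\eta$.

By Lemma 5.3, both $\varphi_\alpha(u)$ and $\varphi_\alpha(u')$ belong to $\mathcal F$ for all but countably many $\alpha\in H$. But these two sets are disjoint, because $u\cap u'=\emptyset$. This contradiction shows that $|X|\le\mathfrak c$. ∎
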